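\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{leftmargin=*, noitemsep}
\setlist[enumerate]{leftmargin=*, noitemsep}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\T}{\mathcal{T}}

\title{Short proofs of the hardness of finding normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Normal surfaces underlie many algorithms in $3$-manifold topology, but few problems about finding them are known to be hard. Burton and He proved that two such problems are $\NP$-complete. One is an abstract form of the search for a non-trivial normal sphere or disc. The other asks for a connected normal surface with exactly one disc in each tetrahedron of a given triangulation.

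We give short proofs of both theorems. For the first, two families of equations suffice. For the second, we spin a triangulated disc about its boundary, which turns the question about surfaces into a question about curves in the disc. This replaces a computer-assisted gadget analysis, and it shows that the problem is already $\NP$-complete for triangulations of the $3$-sphere.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since Haken's work on unknot recognition \cite{Haken}, a standard way to answer a question about a $3$-manifold has been to search a triangulation for a normal surface of a suitable kind. This search is usually the expensive step. In the unknot recognition algorithm of Burton and Ozlen \cite{BurtonOzlen}, for example, it is the only step without a polynomial time bound.

Burton and He \cite{BurtonHe} investigated the source of this difficulty, and proved two $\NP$-completeness theorems. The purpose of this paper is to give simpler proofs of both. (Their third result, a polynomial-time test for splitting surfaces, already has a very short proof, and we do not revisit it.)

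The first theorem concerns an optimisation problem that models the search in \cite{BurtonOzlen}. The original reduction encodes a clause by the three quadrilateral coordinates of a tetrahedron, and links the clauses using twelve families of equations. In section~\ref{sec:abstract} we keep this encoding and use only two families.

The second and more substantial theorem says that detecting a \textbf{connected spanning central surface} is $\NP$-complete, even in orientable $3$-manifold triangulations. The original reduction starts from the Hamiltonian cycle problem for $3$-regular graphs. It replaces each node by a nine-tetrahedron gadget, made from a solid torus and three pillows. A computer enumeration shows that this gadget contains exactly $32$ connected spanning central surfaces. Further arguments exclude the unwanted ones and check that the gadgets assemble into a manifold.

In section~\ref{sec:central} we also reduce from Hamiltonian cycles, and we keep Burton and He's idea of representing a cycle by a chain of tubes. We start from the classical planar case of the problem \cite{GJT}. We slit the dual triangulation of the graph along one edge, and spin the resulting disc about its boundary. This produces the $3$-sphere, in which every closed connected surface separates. A connected spanning central surface is therefore determined by a two-colouring of the vertices, and the same colouring describes a Hamiltonian cycle. No enumeration is needed, no unwanted surfaces arise, and no vertex links have to be examined.

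The individual tools are known. Normal surfaces defined by vertex partitions are the \emph{slicings} studied by Spreer \cite{Spreer}, following K\"uhnel. The description of Hamiltonian cycles by partitions of the dual vertices is classical; see Stein \cite{Stein}. Spinning a disc gives the standard open book decomposition of $S^3$. We triangulate it by raising one vertex at a time, a procedure called \emph{tent pitching} in mesh generation \cite{EGSU}, which also appears in Mn\"ev's work on triangulated circle bundles \cite{Mnev}. Our contribution is the reduction that combines these tools.

\section{Preliminaries}\label{sec:prelims}

We use the conventions of \cite{BurtonHe}. A \textbf{triangulation} is a connected space built from finitely many tetrahedra by gluing faces affinely in pairs, in such a way that no edge is identified with itself in reverse. It need not be a simplicial complex. When we speak of a tetrahedron and its four \textbf{corners}, we mean the tetrahedron before any gluing.

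An \textbf{elementary disc} in a tetrahedron is either a triangle that separates one corner from the other three, or a quadrilateral that separates two corners from the other two. Its \textbf{type} is this partition of the corners, so there are four triangle types and three quadrilateral types. A \textbf{normal surface} is a properly embedded surface that meets every tetrahedron in a finite union of disjoint elementary discs. The numbers of discs of each type in each tetrahedron determine the surface up to \textbf{normal isotopy}, that is, isotopy preserving every simplex \cite{Haken}.

We quote three results from complexity theory.
\begin{itemize}
\item \textsc{Monotone one-in-three satisfiability} is $\NP$-complete \cite{Schaefer}. The input is a list of \textbf{clauses}, each a triple of distinct Boolean variables. The question is whether some assignment makes exactly one variable true in each clause.
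\item Deciding whether a $3$-connected $3$-regular planar graph has a Hamiltonian cycle is $\NP$-complete \cite{GJT}.
\item Whether a system of linear inequalities with integer coefficients has a rational solution can be decided in polynomial time \cite{Khachiyan}.
\end{itemize}
We also use the Jordan--Brouwer theorem for $d=2,3$: the complement of a closed connected $(d-1)$-manifold embedded in $S^d$ has two components, and the manifold is the frontier of each.

\section{Abstract normal constraint optimisation}\label{sec:abstract}

We first recall the problem from \cite{BurtonHe}. An \textbf{abstract tetrahedron} consists of seven variables: three \textbf{quadrilateral coordinates} and four \textbf{triangle coordinates}. A \textbf{matching equation} has the form $q+t=q'+t'$, for quadrilateral coordinates $q,q'$ and triangle coordinates $t,t'$. These may come from any tetrahedra, and need not be distinct. A set $M$ of matching equations is \textbf{compatible} if, counting with multiplicity, it uses each quadrilateral coordinate at most four times and each triangle coordinate at most three times. An assignment of non-negative integers to the coordinates is \textbf{$M$-admissible} if it satisfies $M$ and each tetrahedron has at most one non-zero quadrilateral coordinate.

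\begin{problem}[\textsc{Abstract normal constraint optimisation}]\label{prbm:abstract}
\leavevmode
\begin{description}[nosep]
\item[\texttt{INSTANCE:}] A list of $n$ abstract tetrahedra, a compatible set $M$ of matching equations, a linear form $\chi:\mathbb{Z}^{7n}\to\mathbb{Z}$, and a triangle coordinate $t$.
\item[\texttt{QUESTION:}] Is there an $M$-admissible vector with $t=0$ and $\chi>0$?
\end{description}
\end{problem}

The reduction needs to equate the sums of the quadrilateral coordinates in two tetrahedra. We do this with three equations whose triangle coordinates cancel cyclically.

\begin{theorem}[Burton and He]\label{thm:abstract}
Problem~\ref{prbm:abstract} is $\NP$-complete.
\end{theorem}

\begin{proof}
As a certificate, name two quadrilateral coordinates in each tetrahedron that are to vanish. We test in polynomial time whether these conditions, together with $M$, $t=0$ and $\chi\geq1$, have a non-negative rational solution. Clearing denominators turns such a solution into an integral one, so the problem lies in $\NP$.

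For hardness, take an instance of \textsc{monotone one-in-three satisfiability} with clauses $(u_{k,1},u_{k,2},u_{k,3})$, where $1\leq k\leq m$. We use $2m$ abstract tetrahedra. For $k\leq m$, let $x_{k,1},x_{k,2},x_{k,3}$ be the quadrilateral coordinates of the $k$th tetrahedron. From the $8m$ triangle coordinates, choose $6m+1$ distinct ones and call them $r_{k,i}$, $s_{k,i}$ and $t$. Reading $i$ modulo $3$, let $M$ consist of the equations
\begin{align*}
x_{k,i}+r_{k,i}&=x_{\ell,j}+r_{k,i} &&\text{if $u_{\ell,j}$ is the next occurrence of the variable $u_{k,i}$;}\tag{a}\\
x_{k,i}+s_{k,i}&=x_{k+1,i}+s_{k,i+1} &&\text{for $1\leq k<m$ and $i=1,2,3$.}\tag{b}
\end{align*}
Each quadrilateral coordinate occurs at most twice in each family, and each triangle coordinate occurs at most twice in total. Hence $M$ is compatible. Put $\chi=x_{1,1}+x_{1,2}+x_{1,3}$.
\begin{itemize}
\item Suppose we have an $M$-admissible vector with $\chi>0$. Declare $u_{k,i}$ to be true when $x_{k,i}>0$; this is consistent by (a). Adding the three equations (b) for each $k$ shows that $x_{k,1}+x_{k,2}+x_{k,3}$ is independent of $k$, and so is always positive. At most one of its terms is non-zero, so each clause has exactly one true variable.
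\item Suppose we have a satisfying assignment. Let $x_{k,i}\in\{0,1\}$ be the truth value of $u_{k,i}$. For $k<m$ put
\[
s_{k,1}=1,\qquad s_{k,2}=1+x_{k,1}-x_{k+1,1},\qquad s_{k,3}=1+x_{k+1,3}-x_{k,3},
\]
and set all other coordinates to $0$. Then (a) holds, as does (b) for $i=1,3$. The sum of the three equations (b) holds because both clauses have one true variable, so (b) also holds for $i=2$. This vector is $M$-admissible, with $t=0$ and $\chi=1$.\qedhere
\end{itemize}
\end{proof}

\section{Detecting connected spanning central surfaces}\label{sec:central}

A normal surface is \textbf{spanning central} if it has exactly one elementary disc in each tetrahedron.

\begin{problem}[\textsc{Connected spanning central surface}]\label{prbm:central}
\leavevmode
\begin{description}[nosep]
\item[\texttt{INSTANCE:}] A triangulation $\T$.
\item[\texttt{QUESTION:}] Is there a connected spanning central surface in $\T$?
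\end{description}
\end{problem}

Let $G$ be a $3$-connected $3$-regular planar graph with $n$ nodes. Embed $G$ in $S^2$, which takes linear time \cite{HopcroftTarjan}, and let $K$ be the dual subdivision of $S^2$ into $n$ triangles. Since $G$ cannot be disconnected by deleting one or two arcs, $K$ has no loops or parallel edges. Choose an edge $ab$ of $K$ and cut along it. The result is a triangulated disc $D$, whose boundary consists of two copies of $ab$. Every other edge of $D$ has an endpoint in the interior of $D$.

We first express Hamiltonian cycles in terms of $D$. A \textbf{colouring} $c$ assigns $+1$ or $-1$ to each vertex of $D$. We extend $c$ affinely over each triangle, and write $\gamma_c\subset D$ for its zero set. If a triangle has vertices of both colours, then $\gamma_c$ meets it in one segment joining two edge midpoints; otherwise $\gamma_c$ misses it. Call $c$ \textbf{good} if $\gamma_c$ is connected and meets every triangle.

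\begin{lemma}\label{lem:cycle}
The graph $G$ has a Hamiltonian cycle if and only if $D$ has a good colouring.
\end{lemma}

\begin{proof}
By duality, a Hamiltonian cycle amounts to a simple closed curve $H\subset K$ that meets each triangle in one segment joining two edge midpoints. Given $H$, colour the vertices according to the side of $H$ on which they lie. Then $\gamma_c$ is the circle $H$ cut open at no more than one point, so $c$ is good. Conversely, for any colouring $c$, closing the slit turns $\gamma_c$ into a union of disjoint simple closed curves in $K$. If $c$ is good, then there is just one curve, and it meets each triangle in one segment.
\end{proof}

Next we spin $D$ about its boundary. Figure~\ref{fig:tents} shows the construction one dimension lower.

\begin{construction}[Spun disc]\label{cons:spin}
Let $v_1,\ldots,v_m$ be the interior vertices of $D$. For $0\leq i\leq m$, let $h_i:D\to[0,1]$ be affine on each triangle, equal to $1$ at $v_1,\ldots,v_i$, and equal to $0$ at all other vertices. Thus $0=h_0\leq h_1\leq\cdots\leq h_m$, and $h=h_m$ vanishes exactly on $\partial D$. Put
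\[
\T=\{(x,z)\in D\times\mathbb{R} : 0\leq z\leq h(x)\}\,\big/\,(x,0)\sim(x,h(x)),
\]
and let $\pi:\T\to D$ be the projection $(x,z)\mapsto x$. For each triangle $\sigma$ of $D$ and each $v_i\in\sigma$, put
\[
\Delta(\sigma,i)=\{(x,z) : x\in\sigma,\ h_{i-1}(x)\leq z\leq h_i(x)\}.
\]
\end{construction}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=2, yscale=1.6]
\fill[pink] (1,1) -- (2,1) -- (3,0) -- (2,0) -- cycle;
\draw (1,0) -- (1,1) -- (2,0) -- (2,1) -- (3,0) -- (3,1);
\draw[very thick] (0,0) -- (1,1) -- (3,1) -- (4,0) -- cycle;
\node[below] at (0,0) {$a$};
\node[below] at (1,0) {$v_1$};
\node[below] at (2,0) {$v_2$};
\node[below] at (3,0) {$v_3$};
\node[below] at (4,0) {$b$};
\node[above] at (2,1) {$z=h(x)$};
\end{tikzpicture}
\caption{The construction for a path in place of a disc. The shaded region lies between $h_1$ and $h_2$. Gluing the top to the bottom gives a $2$-sphere.}
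\label{fig:tents}
\end{figure}

\begin{lemma}\label{lem:spin}
The sets $\Delta(\sigma,i)$ are the tetrahedra of a triangulation of $\T$, and $\T\cong S^3$. The projection $\pi$ is a bijection on vertices, and maps each $\Delta(\sigma,i)$ affinely onto $\sigma$.
\end{lemma}

\begin{proof}
On a triangle $\sigma$, the difference $h_i-h_{i-1}$ is the barycentric coordinate of $v_i$ if $v_i\in\sigma$, and is zero otherwise. Hence $\Delta(\sigma,i)$ is a tetrahedron, with corners $(v_i,0)$ and $(v_i,1)$ and one corner over each of the other two vertices of $\sigma$. Moreover, $\pi^{-1}(\sigma)$ is a cyclic stack of these tetrahedra, with the top face of each glued to the bottom face of the next.

The other two faces of $\Delta(\sigma,i)$ are vertical, and lie over the two edges of $\sigma$ at $v_i$. The face over such an edge $e$ is shared with $\Delta(\sigma',i)$, where $\sigma'$ is the other triangle containing $e$. Every interior edge $e$ has some $v_i$ as an endpoint, so the vertical faces over $e$ cover $\pi^{-1}(e)$. Gluing the stacks along their vertical faces therefore gives $\T$. No edge is reversed, since all gluings preserve $x$ and the vertical gluings also preserve $z$. Over each vertex $v$ of $D$ lies the single vertex $(v,0)\sim(v,h(v))$.

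Finally, identify $D$ with the closed unit disc in $\mathbb{C}$. Then
\[
\big(x,\,s\,h(x)\big)\longmapsto\Big(x,\ \sqrt{1-|x|^2}\;\mathrm{e}^{2\pi\mathrm{i}s}\Big),\qquad 0\leq s\leq1,
\]
is a continuous bijection from the compact space $\T$ to the unit sphere in $\mathbb{C}^2$, and so is a homeomorphism.
\end{proof}

\begin{lemma}\label{lem:surface}
The triangulation $\T$ has a connected spanning central surface if and only if $D$ has a good colouring.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spin}, colourings of $D$ are the same as colourings of the vertices of $\T$. For a colouring $c$, put $S_c=\pi^{-1}(\gamma_c)$. This is the zero set of $c\circ\pi$, which is affine on each tetrahedron and equals $\pm1$ at its corners. So $S_c$ is a normal surface. If $\sigma$ has vertices of both colours, then $S_c$ meets $\Delta(\sigma,i)$ in the one elementary disc that separates the positive corners from the negative corners; otherwise $S_c$ misses $\Delta(\sigma,i)$. Every triangle has a tetrahedron over it, so $S_c$ is spanning central if and only if $\gamma_c$ meets every triangle. Also, $S_c$ projects onto $\gamma_c$ and is a continuous image of $\gamma_c\times[0,1]$, so $S_c$ is connected if and only if $\gamma_c$ is. Thus $S_c$ is a connected spanning central surface exactly when $c$ is good.

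It remains to show that any connected spanning central surface $S$ is normally isotopic to some $S_c$. Since $\T\cong S^3$, the complement of $S$ has two components, one on each side of $S$. Let $c$ be $+1$ at the vertices in one component and $-1$ at the vertices in the other. In each tetrahedron, the single disc of $S$ cuts the tetrahedron into two pieces that lie on opposite sides of $S$. This disc therefore separates the positive corners from the negative corners. Hence $S$ and $S_c$ have the same disc type in every tetrahedron, as required.
\end{proof}

Since $S^3$ is a closed orientable $3$-manifold, the following result contains the second theorem of Burton and He.

\begin{theorem}\label{thm:central}
Problem~\ref{prbm:central} is $\NP$-complete, and it stays $\NP$-complete when the input is required to be a triangulation of the $3$-sphere.
\end{theorem}

\begin{proof}
As in \cite{BurtonHe}, a certificate is a choice of one disc type in each tetrahedron. We check that the discs match across each pair of glued faces, and test connectedness by a search through adjacent discs. So the problem lies in $\NP$.

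For hardness, apply Construction~\ref{cons:spin} to the disc $D$ obtained from a $3$-connected $3$-regular planar graph $G$ with $n$ nodes. By Lemma~\ref{lem:spin}, this gives a triangulation $\T$ of $S^3$ with at most $3n$ tetrahedra. The gluings described in the proof of that lemma can be read off from $D$ in polynomial time. By Lemmas~\ref{lem:cycle} and~\ref{lem:surface}, $\T$ has a connected spanning central surface if and only if $G$ has a Hamiltonian cycle.
\end{proof}

\section{Discussion}\label{sec:discussion}

When $\sigma$ has three interior vertices, the stack $\pi^{-1}(\sigma)$ is the triangular solid torus of \cite{BurtonHe}, and the preimages of the three segments joining edge midpoints are the three tubes used there. On its own, this solid torus contains other spanning central surfaces, which is why the original proof needs pillows and an enumeration. In our triangulation, separation rules out all such surfaces at once. For instance, a vertical edge is a loop, so a separating surface cannot cross it exactly once.

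The construction also controls the topology of the surface, which Burton and He identify as an obstacle to gadget proofs. Let $c$ be a good colouring. If $c(a)=c(b)$, then $\gamma_c$ is a circle and $S_c$ is a torus. Otherwise $\gamma_c$ is an interval with both ends on $\partial D$, and $S_c$ is a sphere. So $\T$ has a spanning central \emph{sphere} if and only if $G$ has a Hamiltonian cycle through the arc dual to $ab$. A Hamiltonian cycle uses at least one of any two arcs at a node, so two such tests decide whether $G$ is Hamiltonian. Detecting a spanning central sphere in a triangulated $3$-sphere is therefore $\NP$-hard under polynomial-time Turing reductions. This argument depends on having exactly one disc in every tetrahedron, and it does not settle the complexity of finding an arbitrary non-trivial normal sphere or disc.

\end{document}
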